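\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ray}{\mathcal{R}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\sgn}{sgn}

\title[Eigenvalue estimates for the $p$-Laplacian]{Eigenvalue estimates for the $p$-Laplacian with dimension-free constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berezin-Li-Yau and Kr\"oger inequalities for the variational eigenvalues of the $p$-Laplacian on arbitrary open sets of finite measure. After taking $p$-th roots, they are sharp up to a factor which is independent of the dimension and of $p$. In particular, $k$ equal balls minimize the $k$-th Dirichlet eigenvalue up to such a factor, for every $k$. For $1\le p\le2$ our lower bound has an explicit constant, which reduces to that of Li and Yau at $p=2$ and is close to the optimal one in high dimensions.
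\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be an open set of finite measure and let $\omega_d$ be the volume of the unit ball. A classical result of Berezin \cite{B} and of Li and Yau \cite{LY} says that the eigenvalues of the Dirichlet Laplacian on $\Omega$ satisfy
\begin{equation}\label{eq:ly}
\frac1k\sum_{j=1}^k\lambda_j\ \ge\ \frac d{d+2}\,K_k^2\,,
\qquad
K_k:=2\pi\Big(\frac k{\omega_d|\Omega|}\Big)^{1/d}.
\end{equation}
Kr\"oger \cite{K} proved a corresponding upper bound for the Neumann eigenvalues. By Weyl's law $\lambda_k\sim K_k^2$ as $k\to\infty$, and P\'olya \cite{P} conjectured that $\lambda_k\ge K_k^2$ for all $k$. Inequality \eqref{eq:ly} misses this conjecture by a factor of at most $3$, whatever the set, the index and the dimension.

The purpose of this paper is to obtain estimates with the same uniformity for the $p$-Laplacian, that is, for the min-max values $\lambda_{k,p}(\Omega)$ of the quotient
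\[
\Ray_p(u):=\frac{\int_\Omega|\nabla u|^p\,dx}{\int_\Omega|u|^p\,dx}\,,\qquad 1\le p<\infty\,.
\]
The proof of \eqref{eq:ly} rests on Plancherel's theorem and on the orthogonality of the eigenfunctions. Neither is available if $p\ne2$.

It is known from the work of Garc\'ia Azorero and Peral \cite{GP} and of Friedlander \cite{F} that $\lambda_{k,p}$ grows like $(k/|\Omega|)^{p/d}$. Mazurowski \cite{Mz} proved a Weyl law, with a constant which is not explicit, and upper bounds for Neumann eigenvalues were given by Colbois and Provenzano \cite{CP}. The constants in these results depend on $d$ and $p$. Sharp lower bounds are known for $k=1$ and $k=2$, where the optimal sets are one ball and two equal balls; see \cite{BF}. For larger $k$ the standard method is to decompose $\Omega$ into cubes and to use a Poincar\'e inequality on each of them. Already for $p=2$ this loses a factor of order $d$ compared with \eqref{eq:ly}.

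We denote by
\begin{equation}\label{eq:rk}
r_k:=\Big(\frac{|\Omega|}{k\,\omega_d}\Big)^{1/d}
\end{equation}
the radius of $k$ equal balls of total volume $|\Omega|$. We shall show that the Dirichlet eigenvalues and the Neumann eigenvalues $\mu_{k,p}$ satisfy
\begin{equation}\label{eq:intro}
\lambda_{k,p}(\Omega)^{1/p}\ge\frac1{10}\Big(1+\frac dp\Big)\frac1{r_k}\,,
\qquad
\mu_{k+1,p}(\Omega)^{1/p}\le16\Big(1+\frac dp\Big)\frac1{r_k}
\end{equation}
for all $d$, $p$, $k$ and $\Omega$, and that in both inequalities only the numerical factor can be improved. This determines how the optimal constants depend on $d$ and $p$. We are not aware of earlier estimates with this property. We do not determine the optimal constants themselves, and for $p=2$ we do not improve on \eqref{eq:ly}.

The range $1\le p<2$ needs a new argument, and there our result is more precise than \eqref{eq:intro}. We prove that \eqref{eq:ly} remains true with $K_k^2$ replaced by $C_pK_k^p$, where $C_p>0.56$ and $C_p\to1$ as $p\to2$. In the opposite direction we bound the optimal constant in high dimensions by a Gaussian Poincar\'e constant. For $p=1$ this confines it, as $d\to\infty$, to the interval $[0.56,\,0.80]$.

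Our main tool is the Mazur map $u\mapsto|u|^{p/2}\sgn u$. For $p\ge2$ it sends $W^{1,p}_0$ into $H^1_0$, a fact which underlies Lindqvist's monotonicity theorem for the first eigenvalue \cite{Lq}. For $p<2$ this fails, and we compare the $p$-Laplacian not with $-\Delta$ but with the bounded operator $1-e^{t\Delta}$, at a time $t$ adapted to $k$. The Mazur map has been used to compare exponents on graphs by Matou\v sek \cite{Ma} and, for higher eigenvalues, by Zhang \cite{Z}. The use of the heat semigroup is modelled on Ledoux's proof of Buser's inequality \cite{Le}.

\section{Main results and discussions}

\subsection{Preliminaries}

Throughout, $d\ge1$, $1\le p<\infty$, and $\Omega\subset\R^d$ is a non-empty open set of finite measure. All functions are real-valued, and functions in $W^{1,p}_0(\Omega)$ or $L^2(\Omega)$ are extended by zero. We write $B_r$ for a ball of radius $r$ and $Q:=(0,1)^d$.

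Let $A$ be a non-empty compact subset of a Banach space with $A=-A$ and $0\notin A$. Its \emph{genus} $\gen A$ is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$. We put
\[
\lambda_{k,p}(\Omega):=\inf\Big\{\max_{u\in A}\Ray_p(u):\ A\subset W^{1,p}_0(\Omega),\ \gen A\ge k\Big\},
\]
and we define $\mu_{k,p}(\Omega)$ in the same way with $W^{1,p}(\Omega)$ in place of $W^{1,p}_0(\Omega)$. Thus $\mu_{1,p}=0$. For $p=2$ the numbers $\lambda_{k,2}$ are the usual Dirichlet eigenvalues.

We use three properties of the genus. If $\gen A\ge k$, then every odd continuous map $A\to\R^{k-1}$ has a zero. The genus does not decrease under odd continuous maps without zeros. By the Borsuk-Ulam theorem, the unit sphere of a $k$-dimensional space has genus $k$. In particular, if there are $k$ non-zero functions which live on disjoint sets and satisfy $\Ray_p\le\Lambda$, then the $k$-th eigenvalue is at most $\Lambda$.

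\subsection{Eigenvalue estimates}

We begin with three explicit lower bounds. For $1\le p\le2$ let
\begin{equation}\label{eq:cp}
C_p:=\frac{\Gamma(3/2)}{\Gamma\big(\frac{p+1}2\big)}\ \sup_{s>0}\frac{1-e^{-s}}{s^{p/2}}\,.
\end{equation}
Then $C_2=1$. Taking $s=1$ and using that $\Gamma\le1$ on $[1,2]$, we find that
\begin{equation}\label{eq:cplower}
C_p\ge\frac{\sqrt\pi}2\,(1-e^{-1})>0.56\,.
\end{equation}

\begin{theorem}[\textbf{Li-Yau bounds}]\label{ly}
Let $k\ge1$.
\begin{enumerate}
\item If $1\le p\le2$, then
\[
\frac1k\sum_{j=1}^k\lambda_{j,p}(\Omega)\ge\frac d{d+2}\,C_p\,K_k^p\,.
\]
\item If $p\ge2$, then
\[
\frac1k\sum_{j=1}^k\lambda_{j,p}(\Omega)\ge\Big(\frac d{d+2}\Big)^{p/2}\Big(\frac2p\Big)^pK_k^p\,.
\]
\item For any $p\ge1$ one has $\lambda_{k,p}(\Omega)\ge3^{-d-p}\,2^{-p/d}\,r_k^{-p}$.
\end{enumerate}
\end{theorem}

The principal assertion is Part (1). Part (2) follows from \eqref{eq:ly} by the substitution of \cite{Lq}, and Part (3) is a covering argument of a familiar kind. They are included because the three parts together give the correct order for all values of the parameters.

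\begin{theorem}[\textbf{Dimension-free Dirichlet bound}]\label{main}
For any $k\ge1$,
\begin{equation}\label{eq:main}
\lambda_{k,p}(\Omega)^{1/p}\ge\frac1{10}\Big(1+\frac dp\Big)\frac1{r_k}\,.
\end{equation}
If $\Omega$ is a disjoint union of $k$ equal balls, then
\begin{equation}\label{eq:balls}
\lambda_{k,p}(\Omega)^{1/p}\le\lambda_{1,p}(B_{r_k})^{1/p}\le2\Big(1+\frac dp\Big)\frac1{r_k}\,.
\end{equation}
\end{theorem}

By scaling, this extends the Faber-Krahn inequality to all eigenvalues, at the price of an absolute factor.

\begin{corollary}
Let $\Omega^*$ be a ball with $|\Omega^*|=|\Omega|$. Then for any $k\ge1$,
\[
\lambda_{k,p}(\Omega)^{1/p}\ge\frac1{20}\,k^{1/d}\,\lambda_{1,p}(\Omega^*)^{1/p}\,.
\]
For no choice of $d$, $p$ and $k$ can $1/20$ be replaced by a number larger than $1$.
\end{corollary}

Our result for the Neumann problem requires no regularity of the boundary.

\begin{theorem}[\textbf{Dimension-free Neumann bound}]\label{neumann}
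For any $k\ge1$,
\begin{equation}\label{eq:neumann}
\mu_{k+1,p}(\Omega)^{1/p}\le2\Big(1+\frac1d\Big)\Big(1+\frac1p\Big)\lambda_{1,p}(B_{r_k})^{1/p}
\le16\Big(1+\frac dp\Big)\frac1{r_k}\,.
\end{equation}
If $\Omega=Q$, then
\begin{equation}\label{eq:cube}
\liminf_{k\to\infty}\ r_k\,\mu_{k+1,p}(Q)^{1/p}\ge\frac1{10}\Big(1+\frac dp\Big).
\end{equation}
\end{theorem}

Finally, we compare $C_p$ with the optimal constant
\[
L_{p,d}:=\inf_{\Omega\subset\R^d,\ k\ge1}\ \frac{\lambda_{k,p}(\Omega)}{K_k^p}\,.
\]
Let $Z$ be a standard Gaussian random variable and put
\[
\gamma_p:=\inf_g\ \frac{\E|g'(Z)|^p}{\E|g(Z)|^p}\,,
\]
where $g$ runs through the non-zero, odd, smooth functions on $\R$ whose derivative has compact support.

\begin{theorem}[\textbf{High dimensions}]\label{high}
Let $1\le p\le2$. Then
\[
C_p\le\liminf_{d\to\infty}L_{p,d}\le\limsup_{d\to\infty}L_{p,d}\le\gamma_p\,.
\]
\end{theorem}

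\subsection{Discussion}

\begin{remark}[\textbf{The range $1\le p\le2$}]
Recall that
\begin{equation}\label{eq:moment}
\E|Z|^p=2^{p/2}\pi^{-1/2}\,\Gamma\Big(\frac{p+1}2\Big).
\end{equation}
Approximating $g(s)=s$ we obtain $\gamma_p\le1/\E|Z|^p$, and therefore
\[
C_p/\gamma_p\ge2^{p/2-1}\sup_{s>0}s^{-p/2}(1-e^{-s})>4/9\,.
\]
Hence, in high dimensions, the lower bound for $\lambda_{k,p}$ given by Theorem \ref{ly}(1) cannot be improved by more than a factor $9/4$. The loss disappears as $p\to2$. For $p=1$, approximating $g(s)=\sgn s$ gives $\gamma_1\le\sqrt{2/\pi}<0.80$. We do not know whether $L_{p,d}$ converges to $\gamma_p$ when $p<2$.
\end{remark}

\begin{remark}[\textbf{The range $p\ge2$}]
The factor $1/20$ is far from optimal if $d/p$ is large. By Lemmas \ref{ball} and \ref{stirling} below, Theorem \ref{ly}(2) implies that
\[
\lambda_{k,p}(\Omega)^{1/p}\ge\frac2e\,\big(1+\sqrt{p/d}\,\big)^{-2}\,\lambda_{1,p}(B_{r_k})^{1/p}\,,\qquad p\ge2\,.
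\]
\end{remark}

\begin{remark}[\textbf{Other min-max schemes}]
Variational eigenvalues are also defined by means of the cohomological index, or of odd continuous images of spheres. Among these three definitions the genus gives the smallest values and the spheres give the largest. Our lower bounds are proved for the genus and our upper bounds with spheres, so all statements hold for each of the definitions. In particular, the $p$-th root of the constant in the Weyl law for $\lambda_{k,p}$, normalized by $r_k^{-p}$, is comparable to $1+d/p$.
\end{remark}

\subsection{A linear comparison operator}

For $t>0$ let $T_t:=\chi_\Omega e^{t\Delta}\chi_\Omega$, where $e^{t\Delta}$ is the heat semigroup of the whole space $\R^d$. Since $|\Omega|<\infty$, this is a non-negative Hilbert-Schmidt operator in $L^2(\Omega)$. We denote its eigenvalues by $\tau_1(t)\ge\tau_2(t)\ge\dots$. Theorem \ref{ly}(1) is a consequence of the following comparison, which holds eigenvalue by eigenvalue and does not involve the dimension.

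\begin{proposition}\label{comparison}
Let $1\le p\le2$. Then for all $j\ge1$ and $t>0$,
\[
\lambda_{j,p}(\Omega)\ge\frac{\Gamma(3/2)}{\Gamma\big(\frac{p+1}2\big)}\ \frac{1-\tau_j(t)}{t^{p/2}}\,.
\]
\end{proposition}

\subsection{Outline of the paper}

Section \ref{sec:small} contains the proofs of Proposition \ref{comparison} and Theorem \ref{ly}(1). The larger exponents are treated in Section \ref{sec:large}, where we also deduce Theorem \ref{main}. Theorems \ref{neumann} and \ref{high} are proved in Sections \ref{sec:neumann} and \ref{sec:high}.

\section{Dirichlet estimates for small exponents}\label{sec:small}

For $u\in L^p(\R^d)$ we put
\[
Mu:=|u|^{p/2}\sgn u\,.
\]
The map $M$ is odd and $\|Mu\|_2^2=\|u\|_p^p$. We shall also need that
\begin{equation}\label{eq:translate}
\int_{\R^d}|u(x+h)-u(x)|^p\,dx\le\int_{\R^d}|h\cdot\nabla u|^p\,dx
\end{equation}
for $u\in W^{1,p}(\R^d)$ and $h\in\R^d$. For smooth $u$ this follows from Jensen's inequality and the formula $u(x+h)-u(x)=\int_0^1h\cdot\nabla u(x+sh)\,ds$, and in general by density.

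\subsection{Proof of Proposition \ref{comparison}}

\begin{lemma}\label{mazur}
Let $1\le p\le2$. Then $M:L^p\to L^2$ is continuous. If $u\in W^{1,p}(\R^d)$ and $v=Mu$, then
\[
\|v\|_2^2-(v,e^{t\Delta}v)\le\frac{\Gamma\big(\frac{p+1}2\big)}{\Gamma(3/2)}\ t^{p/2}\int_{\R^d}|\nabla u|^p\,dx\,.
\]
\end{lemma}

\begin{proof}
Let $\alpha=p/2\le1$. For real $a$ and $b$ one has
\[
\big||a|^\alpha\sgn a-|b|^\alpha\sgn b\big|\le2^{1-\alpha}|a-b|^\alpha .
\]
This follows from the subadditivity of $s\mapsto s^\alpha$ if $ab\ge0$, and from its concavity if $ab<0$. Hence
\begin{equation}\label{eq:holder}
\|Mu_1-Mu_2\|_2^2\le2^{2-p}\|u_1-u_2\|_p^p\,,
\end{equation}
which proves the continuity.

Now let $h$ be a centered Gaussian vector in $\R^d$ with covariance $2t$ times the identity. Then $e^{t\Delta}v=\E\,v(\cdot+h)$, and $h\cdot\xi$ has the law of $\sqrt{2t}\,|\xi|Z$ for every $\xi\in\R^d$. By \eqref{eq:holder} and \eqref{eq:translate},
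\begin{align*}
2\big(\|v\|_2^2-(v,e^{t\Delta}v)\big)&=\E\,\|v(\cdot+h)-v\|_2^2
\le2^{2-p}\int_{\R^d}\E|h\cdot\nabla u|^p\,dx\\
&=2^{2-p}(2t)^{p/2}\,\E|Z|^p\int_{\R^d}|\nabla u|^p\,dx\,.
\end{align*}
It remains to insert \eqref{eq:moment} and $\Gamma(3/2)=\sqrt\pi/2$.
\end{proof}

It is essential that \eqref{eq:translate} involves only one directional derivative. Estimating $|h\cdot\nabla u|$ by $|h||\nabla u|$ would cost a factor of order $d^{p/2}$.

\begin{proof}[Proof of Proposition \ref{comparison}]
Let $\varphi_1,\varphi_2,\dots$ be real orthonormal eigenfunctions of $T_t$, and let $A\subset W^{1,p}_0(\Omega)$ have genus at least $j$. The map
\[
A\ni u\mapsto\big((Mu,\varphi_1),\dots,(Mu,\varphi_{j-1})\big)\in\R^{j-1}
\]
is odd and continuous, so it vanishes at some $u\in A$. The function $v=Mu$ belongs to $L^2(\Omega)$ and satisfies
\[
(v,e^{t\Delta}v)=(v,T_tv)\le\tau_j(t)\|v\|_2^2\,.
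\]
Since $\|v\|_2^2=\|u\|_p^p$, Lemma \ref{mazur} gives the asserted lower bound for $\Ray_p(u)$. We conclude by taking the infimum over $A$.
\end{proof}

\subsection{Proof of Theorem \ref{ly}(1)}

The eigenvalues of $T_t$ can be estimated by the method of Berezin and Li-Yau, which is known to apply to general Fourier multipliers \cite{La}.

\begin{lemma}\label{bathtub}
For all $k\ge1$ and $t>0$,
\[
\frac1k\sum_{j=1}^k\big(1-\tau_j(t)\big)\ge\frac d{d+2}\,\big(1-e^{-tK_k^2}\big).
\]
\end{lemma}

\begin{proof}
Put $F:=\sum_{j\le k}|\hat\varphi_j|^2$, with the unitary Fourier transform, and $m(s):=1-e^{-ts^2}$. Then $\int F\,d\xi=k$ and
\[
\sum_{j\le k}\big(1-\tau_j(t)\big)=\int_{\R^d}m(|\xi|)F(\xi)\,d\xi\,.
\]
By Bessel's inequality, $0\le F\le(2\pi)^{-d}|\Omega|$. The function $F_0:=(2\pi)^{-d}|\Omega|\,\chi_{\{|\xi|\le K_k\}}$ also has integral $k$, and $(m(|\xi|)-m(K_k))(F-F_0)\ge0$ everywhere. Hence $\int mF\ge\int mF_0$. Since $m$ is a concave function of $s^2$, we have $m(s)\ge m(K_k)\,s^2/K_k^2$ for $s\le K_k$. The mean value of $|\xi|^2/K_k^2$ over the ball $\{|\xi|\le K_k\}$ equals $d/(d+2)$, and the lemma follows.
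\end{proof}

We sum the inequality of Proposition \ref{comparison} over $j\le k$ and apply Lemma \ref{bathtub} with $t=s/K_k^2$. Taking the supremum over $s>0$ proves Theorem \ref{ly}(1). \qed

\section{Dirichlet estimates for large exponents}\label{sec:large}

\subsection{Proof of Theorem \ref{ly}(2)}

Let $p\ge2$. The mean value theorem and H\"older's inequality show that $M:L^p\to L^2$ is continuous. If $u\in C_0^\infty(\Omega)$, then $Mu\in C_0^1(\Omega)$ and
\[
\int_\Omega|\nabla Mu|^2\,dx=\frac{p^2}4\int_\Omega|u|^{p-2}|\nabla u|^2\,dx
\le\frac{p^2}4\,\|u\|_p^{p-2}\|\nabla u\|_p^2\,.
\]
By approximation and weak lower semicontinuity, every non-zero $u\in W^{1,p}_0(\Omega)$ satisfies $Mu\in H^1_0(\Omega)$ and
\[
\Ray_2(Mu)\le\frac{p^2}4\,\Ray_p(u)^{2/p}\,.
\]
Any set of genus at least $j$ contains a function $u$ for which $Mu$ is orthogonal to the first $j-1$ eigenfunctions of the Dirichlet Laplacian. Therefore
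\[
\lambda_{j,p}(\Omega)\ge(2/p)^p\,\lambda_{j,2}(\Omega)^{p/2}\,.
\]
The assertion follows from \eqref{eq:ly} and the convexity of $s\mapsto s^{p/2}$. \qed

\subsection{Proof of Theorem \ref{ly}(3)}

Fix $\rho>2^{1/d}r_k$. We call a ball $B$ of radius $\rho$ \emph{full} if $|B\cap\Omega|\ge|B|/2$. A family of disjoint full balls has at most
\[
2|\Omega|/|B_\rho|=2k\,(r_k/\rho)^d<k
\]
members. Let $B^1,\dots,B^n$, with $0\le n\le k-1$, be a maximal such family. Any set of genus at least $k$ in $W^{1,p}_0(\Omega)$ contains a function $u$ whose mean value over each $B^i$ is zero. We claim that for almost every $x\in\R^d$,
\begin{equation}\label{eq:pointwise}
|u(x)|^p\le\frac1{|B_\rho|}\Big(\int_{|h|<3\rho}+\int_{|h|<\rho}\Big)|u(x+h)-u(x)|^p\,dh\,.
\end{equation}
If the ball $B(x,\rho)$ is full, then it meets some $B^i$, and $B^i\subset B(x,3\rho)$. By Jensen's inequality,
\[
|u(x)|^p\le\frac1{|B_\rho|}\int_{B^i}|u(y)-u(x)|^p\,dy\,.
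\]
If it is not full, then $u$ vanishes on at least half of it, so that
\[
|u(x)|^p\le\frac2{|B_\rho|}\int_{B(x,\rho)}|u(y)-u(x)|^p\,dy\,.
\]
In both cases \eqref{eq:pointwise} holds. Integrating over $x$ and using \eqref{eq:translate}, we obtain
\[
\|u\|_p^p\le\frac d{d+p}\,\big(3^{d+p}+1\big)\,\rho^p\,\|\nabla u\|_p^p
\le3^{d+p}\rho^p\,\|\nabla u\|_p^p\,.
\]
Thus $\lambda_{k,p}(\Omega)\ge3^{-d-p}\rho^{-p}$, and we let $\rho$ decrease to $2^{1/d}r_k$. \qed

\subsection{Combining the three ranges}

We need two elementary estimates.

\begin{lemma}\label{ball}
One has $\lambda_{1,p}(B_1)^{1/p}\le\big(1+\sqrt{d/p}\,\big)^2\le2(1+d/p)$.
\end{lemma}

\begin{proof}
Let $a>0$ and $u(x)=(1-|x|)^{1+a/p}$. Since
\[
\int_0^1(1-s)^as^{d-1}\,ds=(d-1)!\,\prod_{i=1}^d(a+i)^{-1},
\]
we find that
\[
\Ray_p(u)=\Big(1+\frac ap\Big)^p\ \prod_{i=1}^d\Big(1+\frac p{a+i}\Big).
\]
The product is at most $\exp\big(p\sum_{i\le d}(a+i)^{-1}\big)\le(1+d/a)^p$. Now choose $a=\sqrt{dp}$.
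\end{proof}

\begin{lemma}\label{stirling}
One has $K_k\,r_k\ge(d+2)/e$.
\end{lemma}

\begin{proof}
We have $K_kr_k=2\pi\omega_d^{-2/d}=2\,\Gamma(1+d/2)^{2/d}$. Hence it suffices to show that
\[
f(x):=\log\Gamma(1+x)-x\log(1+x)+x\ge0\qquad\text{for }x\ge0\,.
\]
Clearly $f(0)=0$. Moreover $f'(x)=(\log\Gamma)'(2+x)-\log(1+x)$. This is non-negative, because $\log\Gamma$ is convex and $\log(1+x)=\log\Gamma(2+x)-\log\Gamma(1+x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell:=r_k\,\lambda_{k,p}(\Omega)^{1/p}$, and note that $\lambda_{k,p}$ is at least the mean of the first $k$ eigenvalues.

If $1\le p\le2$, then Theorem \ref{ly}(1), \eqref{eq:cplower} and Lemma \ref{stirling} give
\[
\ell\ge0.56\,\frac d{d+2}\,K_kr_k\ge\frac{0.56}e\,d\ge\frac d5\ge\frac1{10}\Big(1+\frac dp\Big).
\]
If $2\le p\le6d$, then Theorem \ref{ly}(2) gives in the same way
\[
\ell\ge\frac2e\cdot\frac dp\ge\frac2{7e}\Big(1+\frac dp\Big)\ge\frac1{10}\Big(1+\frac dp\Big).
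\]
If $p\ge6d$, then by Theorem \ref{ly}(3),
\[
\ell\ge\frac12\,3^{-7/6}>\frac7{60}\ge\frac1{10}\Big(1+\frac dp\Big).
\]
This proves \eqref{eq:main}. For \eqref{eq:balls} we take one trial function in each ball and use Lemma \ref{ball}.
\end{proof}

\section{Neumann estimates}\label{sec:neumann}

\subsection{Proof of the upper bound}

We average over the translates of a trial function, as Lieb did in \cite{Li}. In order to obtain disjoint supports we translate a whole packing of balls at once.

Let $\rho>0$ and let $\varphi\in W^{1,p}_0(B(0,\rho))$ satisfy $\|\varphi\|_p=1$. Put $E:=\|\nabla\varphi\|_p^p$ and $\Lambda:=(1+p/d)E$. In the torus $\R^d/L\Z^d$ with $L>4\rho$ choose a maximal set of points with mutual distances at least $2\rho$. The balls of radius $2\rho$ about these points cover the torus, so the number $\nu$ of points per unit volume satisfies
\[
\nu\ge\omega_d^{-1}(2\rho)^{-d}.
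\]
Let $X\subset\R^d$ be the periodic lift of this set. For $z\in X$ and $y\in[0,L)^d$ put
\[
a_z(y):=\int_\Omega|\varphi(x-z-y)|^p\,dx\,,\qquad
e_z(y):=\int_\Omega|\nabla\varphi(x-z-y)|^p\,dx\,.
\]
By Tonelli's theorem, the mean values of $\sum_za_z$ and $\sum_ze_z$ with respect to $y$ are $\nu|\Omega|$ and $\nu|\Omega|E$. Hence there is a $y$ for which both sums are finite and
\[
\sum_{z\in X}\Big(a_z(y)-\frac{e_z(y)}\Lambda\Big)\ge\nu|\Omega|\,\frac p{d+p}
\ge k\Big(\frac{r_k}{2\rho}\Big)^d\frac p{d+p}\,.
\]
Assume that $2\rho\,(1+d/p)^{1/d}<r_k$. Then the right side exceeds $k$. Each term on the left is at most $1$, so at least $k+1$ terms are positive. The corresponding translates of $\varphi$, restricted to $\Omega$, are non-zero elements of $W^{1,p}(\Omega)$. They live on disjoint sets and satisfy $\Ray_p<\Lambda$. Thus $\mu_{k+1,p}(\Omega)\le\Lambda$.

Optimizing over $\varphi$ and $\rho$, we arrive at
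\[
\mu_{k+1,p}(\Omega)^{1/p}\le2\Big(1+\frac pd\Big)^{1/p}\Big(1+\frac dp\Big)^{1/d}\lambda_{1,p}(B_{r_k})^{1/p}\,.
\]
Bernoulli's inequality and Lemma \ref{ball} now yield \eqref{eq:neumann}. \qed

\subsection{Proof of the lower bound for the cube}

Let $G$ be the group of isometries of $\R$ generated by the reflections at $0$ and $1$. Fix $\varepsilon>0$ and a non-negative function $\theta\in C_0^\infty(-\varepsilon,1+\varepsilon)$ which is positive on $[0,1]$. Put
\[
\zeta_0(s):=\theta(s)\Big(\sum_{\sigma\in G}\theta(\sigma s)^p\Big)^{-1/p},
\qquad\zeta(x):=\prod_{i=1}^d\zeta_0(x_i)\,.
\]
The function $\zeta$ is Lipschitz, has compact support in $Q_\varepsilon:=(-\varepsilon,1+\varepsilon)^d$, and satisfies $\sum_{\sigma\in G^d}\zeta(\sigma x)^p=1$.

For $u\in W^{1,p}(Q)$ let $\tilde u$ be its $G^d$-invariant extension to $\R^d$. Then
\[
\|\zeta\tilde u\|_p=\|u\|_p\,,\qquad\|\zeta\nabla\tilde u\|_p=\|\nabla u\|_p\,,
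\qquad\|\tilde u\nabla\zeta\|_p\le C\|u\|_p\,,
\]
with a constant $C$ independent of $u$. The map $u\mapsto\zeta\tilde u$ from $W^{1,p}(Q)$ to $W^{1,p}_0(Q_\varepsilon)$ is linear, continuous and injective, so it does not decrease the genus. Hence
\[
\lambda_{k,p}(Q_\varepsilon)^{1/p}\le\mu_{k,p}(Q)^{1/p}+C\le\mu_{k+1,p}(Q)^{1/p}+C\,.
\]
The radius \eqref{eq:rk} for $Q_\varepsilon$ is $1+2\varepsilon$ times that for $Q$. We apply \eqref{eq:main} to $Q_\varepsilon$, let $k\to\infty$ and then $\varepsilon\to0$. This proves \eqref{eq:cube} and completes the proof of Theorem \ref{neumann}. \qed

\section{Estimates in high dimensions}\label{sec:high}

The lower bound in Theorem \ref{high} is immediate from Theorem \ref{ly}(1). For the upper bound we construct a large space of trigonometric polynomials, all of whose elements have nearly Gaussian values. This space contains only a small fraction of the available modes. However, the fraction enters $K_k$ through its $d$-th root, and so the loss vanishes as $d\to\infty$.

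\subsection{Almost constant functions on subspaces}

We recall L\'evy's concentration inequality; see \cite{MS}. There is an absolute constant $c_0\in(0,1]$ such that any $1$-Lipschitz function $F$ on $S^{n-1}$, equipped with the uniform probability measure, satisfies
\[
\mathbb P\big(|F-\E F|>\eta\big)\le2e^{-c_0n\eta^2},\qquad\eta>0\,.
\]
The following consequence is the basis of Milman's proof of Dvoretzky's theorem; see \cite{FLM,MS}.

\begin{lemma}\label{milman}
Let $0<\eta<1$ and $c(\eta):=c_0\eta^2/(2\log(3/\eta))$. If $n$ is sufficiently large, depending only on $\eta$, then for any three $1$-Lipschitz functions $F_1,F_2,F_3$ on $S^{n-1}$ there is a subspace of dimension $k=\lfloor c(\eta)n\rfloor$ on whose unit sphere $|F_i-\E F_i|\le2\eta$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The unit sphere of a fixed $k$-dimensional subspace has an $\eta$-net with at most $(3/\eta)^k$ points. Apply a random orthogonal transformation. The probability that $|F_i-\E F_i|>\eta$ for some $i$ at some point of the transformed net is at most
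\[
6\,(3/\eta)^ke^{-c_0n\eta^2}\le6\,e^{-c_0n\eta^2/2},
\]
which is less than $1$ for large $n$. The Lipschitz property extends the estimate from the net to the sphere.
\end{proof}

\subsection{Proof of Theorem \ref{high}}

Fix a function $g$ as in the definition of $\gamma_p$ and put
\[
a:=\E|g'(Z)|^p,\qquad b:=\E|g(Z)|^p,\qquad G(s):=\int_0^s|g'(\sigma)|^p\,d\sigma\,.
\]
Since $g'$ has compact support, $g$ and $G$ are bounded, and the three functions
\[
\phi_1(s):=|g(s)|^p,\qquad\phi_2(s):=|g'(s)|^p,\qquad\phi_3(s):=sG(s)
\]
are Lipschitz. Gaussian integration by parts gives $\E\phi_3(Z)=\E G'(Z)=a$. Below, $C$ denotes constants which depend only on $g$ and $p$, and $\eta>0$ is small in terms of these constants.

We fix $d$ and introduce a large parameter $K$. Let $H\subset L^2(Q)$ be the space of real trigonometric polynomials with frequencies
\[
\xi\in2\pi\Z^d,\qquad(1-\eta)K\le|\xi|\le K\,.
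\]
Its dimension $n$ satisfies
\begin{equation}\label{eq:dim}
\lim_{K\to\infty}\frac{(2\pi)^d\,n}{\omega_dK^d}=1-(1-\eta)^d\ge\eta\,.
\end{equation}
The orthonormal basis $e_1,\dots,e_n$ of $H$ which consists of the functions $\sqrt2\cos(\xi\cdot x)$ and $\sqrt2\sin(\xi\cdot x)$ satisfies $\sum_je_j(x)^2=n$ for all $x$. Hence, if $v$ is uniformly distributed on the unit sphere of $H$, then for every $x$ the value $v(x)$ has the law of $\sqrt n$ times one coordinate of a uniform point of $S^{n-1}$. This law has second moment $1$ and converges to that of $Z$ as $n\to\infty$. Consequently the functions
\[
F_i(v):=\int_Q\phi_i(v(x))\,dx
\]
satisfy $\E F_i\to\E\phi_i(Z)$ as $K\to\infty$. Since $|Q|=1$, they are $C$-Lipschitz with respect to the $L^2$-norm. By Lemma \ref{milman}, for large $K$ there is a subspace of $H$ of dimension $k=\lfloor c(\eta)n\rfloor$ on whose unit sphere $S$ one has
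\begin{equation}\label{eq:typical}
F_1\ge b-C\eta\,,\qquad F_2\le a+C\eta\,,\qquad F_3\le a+C\eta\,.
\end{equation}

Let $v\in S$. The choice of the frequencies implies that $\|(-\Delta-K^2)v\|_2\le2\eta K^2$. Integrating by parts on the torus and using that $G$ is bounded, we obtain
\[
\int_Q|g'(v)|^p|\nabla v|^2\,dx=\int_QG(v)\,(-\Delta v)\,dx
\le K^2\big(F_3(v)+C\eta\big)\le K^2(a+C\eta)\,.
\]
Since $p\le2$, H\"older's inequality with respect to the measure $|g'(v)|^p\,dx$ and \eqref{eq:typical} give
\[
\int_Q|\nabla g(v)|^p\,dx\le\Big(\int_Q|g'(v)|^p|\nabla v|^2\,dx\Big)^{p/2}F_2(v)^{1-p/2}
\le K^p(a+C\eta)\,.
\]

Next we choose $\zeta\in C_0^\infty(Q)$, independent of $K$, with $0\le\zeta\le1$ and $|\{x\in Q:\zeta(x)\ne1\}|\le\eta$. As $g$ is bounded, the function $u=\zeta\,g(v)$ satisfies
\[
\|u\|_p^p\ge b-C\eta>0\,,\qquad
\|\nabla u\|_p\le K(a+C\eta)^{1/p}+C\|\nabla\zeta\|_p\,.
\]
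The map $v\mapsto u$ is odd and continuous from $S$ to $W^{1,p}_0(Q)\setminus\{0\}$, so its image has genus at least $k$. Therefore
\[
\limsup_{K\to\infty}\frac{\lambda_{k,p}(Q)}{K^p}\le\frac{a+C\eta}{b-C\eta}\,.
\]
On the other hand, \eqref{eq:dim} shows that $\lim_{K\to\infty}K_k/K\ge(\eta\,c(\eta))^{1/d}$. We conclude that
\[
L_{p,d}\le\big(\eta\,c(\eta)\big)^{-p/d}\ \frac{a+C\eta}{b-C\eta}\,.
\]
Neither $C$ nor $c(\eta)$ depends on $d$. We let first $d\to\infty$ and then $\eta\to0$, and finally take the infimum over $g$. \qed

\end{document}
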